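\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\newcommand{\dd}{\, d}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\QD}{\mathcal{Q}_D}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\arccosh}{arccosh}

\title[The variance of closed geodesics via self-intersections]{The variance of closed geodesics on the modular surface via self-intersections}
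\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de Faveri's asymptotic formula for the variance of the closed geodesics of discriminant $D$ in random balls and annuli of radius at most $D^{-5/12-\delta}$. Up to a small error, the variance is a diagonal term plus the squared area of the annulus times a number that depends only on $D$. That number is controlled by an upper bound for the variance at the much larger radius $D^{-1/12}$, which follows from Young's cubic moment. The argument needs no exact formula for a moment of $L$-functions and no Bessel transforms, and it also covers arbitrarily thin annuli.
\end{abstract}

\maketitle

\section{Introduction}

Let $X := \Gamma\backslash\H$ be the modular surface, where $\Gamma := \PSL_2(\Z)$. We write $\rho$, $ds$, and $\mu$ for hyperbolic distance, arc length, and area, so that $\mu(X) = \pi/3$. Throughout, $D > 1$ is a squarefree fundamental discriminant and $\chi_D$ is its quadratic character. Each $\Gamma$-class of integral binary quadratic forms of discriminant $D$ determines an oriented closed geodesic on $X$. By the class number formula, the set $\Lambda_D$ of these geodesics has total length
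\begin{equation*}
    \ell_D := \sum_{\mathcal{C} \in \Lambda_D} \ell(\mathcal{C}) = 2\sqrt{D} L(1, \chi_D).
\end{equation*}

Duke \cite{Duke} proved that $\Lambda_D$ equidistributes in $X$ as $D \to \infty$. Its distribution at small scales can be tested against the annuli $A_{r,R}(w) := \{z \in \H : r \leq \rho(z,w) \leq R\}$ with a random center $w$, through the variance
\begin{equation*}
    \Var(r, R; \Lambda_D) := \frac{1}{\mu(X)} \int_X \left( \sum_{\mathcal{C} \in \Lambda_D} \ell(\mathcal{C} \cap A_{r,R}(w)) - \frac{\mu(A_{r,R})}{\mu(X)} \ell_D \right)^2 d\mu(w).
\end{equation*}
As in \cite{HR, dF}, the annulus is projected to $X$ with multiplicity, meaning that
\begin{equation*}
    \ell(\mathcal{C} \cap A_{r,R}(w)) = \int_{\mathcal{C}} \sum_{\gamma \in \Gamma} \mathbf{1}_{[r,R]}(\rho(z, \gamma w)) \dd s(z).
\end{equation*}

Variances of this kind were introduced for lattice points on the sphere by Bourgain, Rudnick, and Sarnak \cite{BRS}. Humphries and Radziwi{\l}{\l} \cite{HR} found asymptotics in certain thin annuli for those points and for Heegner points, and gave upper bounds for closed geodesics. The asymptotic formula for closed geodesics is due to de Faveri \cite{dF}. It involves the function
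\begin{equation*}
    \mathbf{G}(\lambda) := 1 + \lambda^3 + (1-\lambda^2)\mathbf{K}(\lambda) - (1+\lambda^2)\mathbf{E}(\lambda), \qquad 0 \leq \lambda < 1,
\end{equation*}
where $\mathbf{K}$ and $\mathbf{E}$ are the complete elliptic integrals of modulus $\lambda$. Our aim is to give a simpler proof of that formula, in the following form.

\begin{corollary}\label{main_cor}
    Fix $\delta > 0$. As $D \to \infty$ along squarefree fundamental discriminants, we have
    \begin{equation*}
        \Var(r, R; \Lambda_D) \sim \frac{64 \sqrt{D} L(1, \chi_D) R^3}{\pi} \mathbf{G}\left(\frac{r}{R}\right)
    \end{equation*}
    uniformly for $0 \leq r < R \leq D^{-\frac{5}{12} - \delta}$.
\end{corollary}

With the additional hypothesis $R - r \gg R$, this is the main theorem of de Faveri \cite[Theorem 2]{dF}. We deduce it from Theorem \ref{main_thm}, which has a power-saving error term.

The proof in \cite{dF} writes the variance as a weighted moment of $L$-functions and evaluates it with an exact formula from \cite{HR}. This requires Bessel asymptotics for the weight, the construction of an admissible test function approximating it, moment bounds in three spectral ranges, and a long analysis of the integral transforms in a shifted convolution sum. None of these steps appears here.

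Instead, we open the square and sum over pairs of geodesics in $\H$. Coincident pairs give the main term. Two geodesics crossing at an angle $\theta$ contribute about $\mu(A_{r,R})^2/\sin\theta$, and a divisor bound shows that there are few nearly coincident pairs. This leads to
\begin{equation}\label{outline_eq}
    \mu(X) \Var(r, R; \Lambda_D) = (\text{diagonal term}) + \Delta_D \cdot \mu(A_{r,R})^2 + O_\eps(D^{1+\eps} R^5),
\end{equation}
where $\Delta_D$ is the sum of $1/\sin\theta$ over all crossings, minus $\ell_D^2/\mu(X)$. The key point is that $\Delta_D$ does not depend on the annulus, so we may estimate it at any radius we like. For a smoothed ball of radius $R_0$, Young's cubic moment \cite{Young} bounds the variance by roughly $D^{5/6} R_0^3$. Solving \eqref{outline_eq} for $\Delta_D$ and taking $R_0 \asymp D^{-1/12}$, we find
\begin{equation*}
    \Delta_D \ll_\eps D^{\frac{5}{6} + \eps} R_0^{-1} + D^{1+\eps} R_0 \ll D^{\frac{11}{12} + \eps}.
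\end{equation*}
Putting this back into \eqref{outline_eq} at the radius $R$ finishes the proof. Apart from textbook facts, we quote only the period formula, the cubic moment bound, and standard lower bounds for $L$-functions on the line $\Re(s) = 1$. The proof in \cite{dF} also rests on the period formula and on Young's work, and Section \ref{subconvexity_section} explains why some subconvex estimate is unavoidable.

The individual ingredients have precedents. The expansion over pairs is the geometric side of a relative trace formula. Martin, McKee, and Wambach \cite{MMW} worked it out for a fixed geodesic on a compact surface, and the weight $1/\sin\theta$ already appears there. Bounding correlations by counting pairs of forms is the idea behind Linnik's basic lemma (see \cite[Section 3]{ELMV}), and Bir\'o \cite{Biro} uses such counts to estimate a mean square in the hyperbolic circle problem. Intersections of closed geodesics of given discriminants were studied by Rickards \cite{Rickards} and by Jung and Sardari \cite{JS}. Our use of H\"older's inequality with the cubic moment follows \cite[Section 2]{Young}, and the scale $D^{-1/12}$ corresponds to the point where two of the moment bounds of \cite{HR} meet. What we add is the expansion \eqref{outline_eq}, uniform in $D$, and its use at two different radii.

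\section{Background and notation}

\subsection{Quadratic forms and geodesics}

On the space of real $2 \times 2$ matrices of trace zero, the bilinear form $\ip{A}{B} := \frac{1}{2}\tr(AB)$ has signature $(2,1)$, is invariant under conjugation, and satisfies $AB + BA = 2\ip{A}{B}$. We identify a point $z \in \H$, and a binary quadratic form with coefficients $[a,b,c]$, with the matrices
\begin{equation*}
    \frac{1}{\Im(z)} \begin{pmatrix} -\Re(z) & |z|^2 \\ -1 & \Re(z) \end{pmatrix} \quad \text{and} \quad Q = \begin{pmatrix} -b & -2c \\ 2a & b \end{pmatrix},
\end{equation*}
respectively. In both cases $\Gamma$ acts by conjugation. In this model $\H$ is one sheet of the hyperboloid $\ip{z}{z} = -1$, and $\cosh\rho(z,w) = -\ip{z}{w}$. Every unit vector $e$, meaning that $\ip{e}{e} = 1$, defines a geodesic $S_e := \{z \in \H : \ip{z}{e} = 0\}$.

Let $\QD$ be the set of integral forms of discriminant $D$. For $Q, Q' \in \QD$ we have $Q^2 = D$ and $\ip{Q}{Q'} = bb' - 2ac' - 2a'c \in \Z$. Since $b$ is odd, the matrix $(1+Q)/2$ is integral. The unit vector $e_Q := Q/\sqrt{D}$ defines the geodesic $S_Q$ joining the two roots of $az^2 + bz + c$. The stabilizer $\Gamma_Q$ of $Q$ is an infinite cyclic group of translations along $S_Q$, and $\Lambda_D$ consists of the quotients $\mathcal{C}_Q := \Gamma_Q \backslash S_Q$ for $Q \in \Gamma \backslash \QD$.

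\subsection{Coordinates along a geodesic}

Complete a unit vector $e$ to an orthogonal basis $e, e_2, e_3$, with $e_2$ a unit vector and $e_3 \in \H$. The Fermi coordinates $(x,s) \in \R^2$ on $\H$ are given by
\begin{equation}\label{fermi_eq}
    w(x,s) := x e + \sqrt{1+x^2} \left( e_2 \sinh{s} + e_3 \cosh{s} \right).
\end{equation}
Here $x = \ip{w}{e}$ is the hyperbolic sine of the signed distance from $w$ to $S_e$, and $s \mapsto w(0,s)$ parametrizes $S_e$ by arc length. The metric is $(1+x^2)^{-1} dx^2 + (1+x^2) \, ds^2$, and we have
\begin{equation}\label{fermi_facts_eq}
    d\mu = dx \dd s \quad \text{and} \quad \cosh\rho(w(x,s), w(0,s')) = \sqrt{1+x^2} \cosh(s - s').
\end{equation}
If $e = e_Q$, then the strip $0 \leq s < \ell(\mathcal{C}_Q)$ is a fundamental domain for $\Gamma_Q$.

\section{Estimates for the Radon transform}

\subsection{Definitions}

Let $0 < R \leq \frac{1}{4}$. By a \emph{kernel of radius $R$} we mean a bounded Borel function $k : [0,\infty) \to [0,\infty)$ that vanishes on $(R, \infty)$. Its Radon transform is
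\begin{equation*}
    g(x) := \int_{-\infty}^\infty k\left(\arccosh\left(\sqrt{1+x^2} \cosh{s}\right)\right) ds.
\end{equation*}
This function is even, non-negative, bounded, and supported on $|x| \leq \sinh{R} \leq 2R$. By \eqref{fermi_facts_eq},
\begin{equation}\label{radon_eq}
    \int_{S_e} k(\rho(z,w)) \dd s(z) = g(\ip{w}{e}) \quad \text{and} \quad m := \int_{-\infty}^\infty g(x) \dd x = \int_\H k(\rho(i,w)) \dd\mu(w).
\end{equation}
Writing $\norm{g}$ for the norm in $L^2(\R)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{mass_eq}
    m^2 \leq 4R \norm{g}^2.
\end{equation}
In statements about a general kernel, the implied constants do not depend on $k$ or $R$.

\subsection{Asymptotics for annuli}

The function $\mathbf{G}$ enters through $\norm{g}^2$. An equivalent integral is evaluated in \cite{dF} for the random model considered there. We compute it by comparing chord lengths with their Euclidean counterparts.

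\begin{lemma}[Mean square of the chord length]\label{chord_lemma}
    If $0 \leq r < R \leq \frac{1}{4}$ and $k = \mathbf{1}_{[r,R]}$, then
    \begin{equation*}
        \norm{g}^2 = \frac{16 R^3}{3} \mathbf{G}\left(\frac{r}{R}\right) \left(1 + O(R^2)\right).
    \end{equation*}
\end{lemma}

\begin{proof}
For $0 \leq v \leq R$, substitute $\cosh\rho = \cosh{v} \cosh{s}$ in the definition of $g(\sinh{v})$. Since $\cosh^2\rho - \cosh^2{v} = \sinh(\rho - v)\sinh(\rho + v)$, we get
\begin{equation*}
    g(\sinh{v}) = \int_{\max\{r,v\}}^R \frac{2\sinh\rho \dd\rho}{\sqrt{\sinh(\rho - v)\sinh(\rho + v)}} = \left(1 + O(R^2)\right) \int_{\max\{r,v\}}^R \frac{2\rho \dd\rho}{\sqrt{\rho^2 - v^2}}.
\end{equation*}
Now $\norm{g}^2 = 2\int_0^R g(\sinh{v})^2 \cosh{v} \dd v$. Setting $v = Ru$ and $\lambda = r/R$, this equals $8R^3(1 + O(R^2))$ times
\begin{equation}\label{euclid_eq}
    \int_0^1 \left( \sqrt{1-u^2} - \sqrt{\max\{\lambda^2 - u^2, 0\}} \right)^2 du = \frac{2}{3}(1 + \lambda^3) - 2\int_0^\lambda \sqrt{p} \dd u,
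\end{equation}
where $p := (1-u^2)(\lambda^2 - u^2)$. Integrating the identity
\begin{equation*}
    3\sqrt{p} = \frac{d}{du}\left(u\sqrt{p}\right) + \frac{(1+\lambda^2)(1-u^2) - (1-\lambda^2)}{\sqrt{p}}
\end{equation*}
with $u = \lambda\sin\theta$ gives $3\int_0^\lambda \sqrt{p} \dd u = (1+\lambda^2)\mathbf{E}(\lambda) - (1-\lambda^2)\mathbf{K}(\lambda)$, which also holds for $\lambda = 0$. Hence \eqref{euclid_eq} equals $\frac{2}{3}\mathbf{G}(\lambda)$.
\end{proof}

\subsection{Pairs of geodesics}

Two geodesics $S_e$ and $S_{e'}$ cross exactly when $|\ip{e}{e'}| < 1$, in which case $\ip{e}{e'}$ is the cosine of their angle. The main term in the next lemma depends on the kernel only through its mass $m$.

\begin{lemma}[Correlation of two geodesics]\label{pair_lemma}
    Let $k$ be a kernel of radius $R$. Let $e, e'$ be unit vectors with $\beta := \ip{e}{e'} \neq \pm 1$, and put $\kappa := |1 - \beta^2|^{1/2}$. Then
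    \begin{equation*}
        I(e,e') := \int_\H g(\ip{w}{e}) \, g(\ip{w}{e'}) \dd\mu(w) = \mathbf{1}_{|\beta| < 1} \cdot \frac{m^2}{\kappa} + O\left( \norm{g}^2 \min\left\{ \frac{R}{\kappa}, \frac{R^3}{\kappa^3} \right\} \right).
    \end{equation*}
    Moreover, $I(e,e') = 0$ if $|\beta| > 3$.
\end{lemma}

\begin{proof}
Write $x = \ip{w}{e}$ and $y = \ip{w}{e'}$. The integrand vanishes outside $U := \{w \in \H : |x|, |y| \leq 2R\}$. The vector $e' - \beta e$ is orthogonal to $e$, and its inner product with itself is $1 - \beta^2$.

\smallskip
\noindent\textit{Case 1:} $|\beta| < 1$. We may take $e_2 = (e' - \beta e)/\kappa$ in \eqref{fermi_eq}, so that $y = \beta x + \kappa\sqrt{1+x^2} \sinh{s}$. For fixed $x$, the map $s \mapsto y$ is an increasing bijection of $\R$ with derivative $\sqrt{\kappa^2(1+x^2) + (y - \beta x)^2}$. Therefore
\begin{equation*}
    I(e,e') = \iint_{\R^2} \frac{g(x) g(y) \dd x \dd y}{\sqrt{\kappa^2 + \kappa^2 x^2 + (y - \beta x)^2}} = \frac{m^2}{\kappa} \left( 1 + O\left( \min\left\{ 1, \frac{R^2}{\kappa^2} \right\} \right) \right),
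\end{equation*}
because $0 \leq \kappa^2 x^2 + (y - \beta x)^2 \leq 20R^2$ on $U$. We conclude by \eqref{mass_eq}.

\smallskip
\noindent\textit{Case 2:} $|\beta| > 1$. Now we may take $e_3 = \pm(e' - \beta e)/\kappa$, so that $y = \beta x \mp \kappa\sqrt{1+x^2}\cosh{s}$. Since $|\beta| \leq 1 + \kappa$ and $R \leq \frac{1}{4}$, on $U$ we have
\begin{equation*}
    \kappa\cosh{s} \leq 2R(1 + |\beta|) \leq 4R + \frac{\kappa}{2}, \quad \text{and hence} \quad \kappa\cosh{s} \leq 8R.
\end{equation*}
If $\kappa > 8R$, and in particular if $|\beta| > 3$, then $U$ is empty. If $\kappa \leq 8R$, we use that $|s| \leq 8R/\kappa$ on $U$ to get
\begin{equation*}
    \int_U g(x)^2 \dd\mu \leq \frac{16R}{\kappa} \norm{g}^2.
\end{equation*}
Exchanging $e$ and $e'$ gives the same bound for $\int_U g(y)^2 \dd\mu$, and so by Cauchy--Schwarz it holds for $I(e,e')$. This suffices, as $R/\kappa \ll R^3/\kappa^3$ in this range.
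\end{proof}

\section{Variance for closed geodesics}

We can now state the precise form of our result.

\begin{theorem}\label{main_thm}
    Let $D > 1$ be a squarefree fundamental discriminant and let $0 \leq r < R \leq \frac{1}{4} D^{-\frac{1}{12}}$. For every $\eps > 0$,
    \begin{equation*}
        \Var(r, R; \Lambda_D) = \frac{64 \sqrt{D} R^3}{\pi} \mathbf{G}\left(\frac{r}{R}\right) \left( L(1, \chi_D) + O_\eps\left( D^{\frac{5}{12} + \eps} R \right) \right).
    \end{equation*}
\end{theorem}

The proof compares two different kernels, so we define the variance for any kernel $k$. Let
\begin{equation}\label{F_eq}
    F_k(w) := \sum_{\mathcal{C} \in \Lambda_D} \int_{\mathcal{C}} \sum_{\gamma \in \Gamma} k(\rho(z, \gamma w)) \dd s(z) = \sum_{Q \in \QD} g(\ip{w}{e_Q}),
\end{equation}
where the second expression comes from unfolding and \eqref{radon_eq}. As $\Lambda_D$ is a finite set of compact curves, $F_k$ is bounded and compactly supported on $X$. Unfolding to the strips $\Gamma_Q \backslash \H$ shows that $\int_X F_k \dd\mu = m\ell_D$. We put
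\begin{equation}\label{V_eq}
    \V(k) := \int_X \left( F_k - \frac{m \ell_D}{\mu(X)} \right)^2 d\mu = \int_X F_k^2 \dd\mu - \frac{3}{\pi} \ell_D^2 m^2,
\end{equation}
so that $\Var(r, R; \Lambda_D) = \frac{3}{\pi} \V(\mathbf{1}_{[r,R]})$.

\subsection{Counting pairs of forms}

For $n \in \Z$, let $N(n)$ be the number of $\Gamma$-orbits of pairs $(Q, Q') \in \QD^2$ with $Q' \neq \pm Q$ and $\ip{Q}{Q'} = n$. Divisor-type bounds for $N(n)$ are classical (see \cite[Section 3]{ELMV}, and \cite{Rickards} for the approach through quaternion algebras). We include a short proof. Below, $\tau$ is the divisor function.

\begin{lemma}[Pairs with a given inner product]\label{count_lemma}
    Every pair $(Q,Q') \in \QD^2$ with $Q' \neq \pm Q$ has trivial stabilizer in $\Gamma$ and satisfies $\ip{Q}{Q'} \neq \pm D$. For $n \neq \pm D$,
    \begin{equation*}
        N(n) \leq 2 \sum_{d \mid 4(D^2 - n^2)} \tau(d).
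    \end{equation*}
    In particular, $N(n) \ll_\eps D^\eps$ for $|n| \leq 3D$.
\end{lemma}

\begin{proof}
Fix such a pair, with $\ip{Q}{Q'} = n$. The matrix $P := Q' - \frac{n}{D} Q$ is nonzero, and
\begin{equation*}
    Q^2 = D, \qquad P^2 = \frac{D^2 - n^2}{D}, \qquad PQ = -QP.
\end{equation*}
The kernel of $P$ in $\Q^2$ is stable under $Q$, which has no rational eigenvector. Hence $P$ is invertible and $n \neq \pm D$. The relations above then define a quaternion algebra over $\Q$ that depends only on $D$ and $n$. It is simple of dimension $4$, so our pair defines an isomorphism from it to $M_2(\Q)$. In particular only scalars commute with both $Q$ and $Q'$, and the stabilizer is trivial.

By the Skolem--Noether theorem, every pair with the same $n$ is of the form $(\alpha^{-1} Q \alpha, \alpha^{-1} Q' \alpha)$ with $\alpha \in \GL_2(\Q)$. Scale $\alpha$ to have coprime integer entries, and put $M := \alpha\Z^2$. Then $\Z^2/M$ is cyclic, say of order $d$. The lattice $M$ is stable under $\omega := (1+Q)/2$ and under $Q'$, since $\alpha^{-1}\omega\alpha$ and $\alpha^{-1} Q' \alpha$ are integral. It determines $\alpha$ up to right multiplication by $\GL_2(\Z)$, so each $M$ accounts for at most two $\Gamma$-orbits. It remains to count these lattices.

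The matrices $Q$ and $Q'$ act on the cyclic group $\Z^2/M$ as multiplication by some integers $u$ and $u'$. From $Q^2 = Q'^2 = D$ and $QQ' + Q'Q = 2n$ we get $u^2 \equiv u'^2 \equiv D$ and $2uu' \equiv 2n \pmod{d}$. Thus $d \mid 4(D^2 - n^2)$.

Finally, $\Z[\omega]$ is isomorphic to the ring of integers of $\Q(\sqrt{D})$. As a module over it, $\Z^2$ is torsion-free of rank one, hence isomorphic to a fractional ideal. Its submodules of index $d$ therefore correspond to the ideals of norm $d$, and there are $\sum_{j \mid d} \chi_D(j) \leq \tau(d)$ of those.
\end{proof}

\subsection{Geometric expansion}

Define
\begin{equation}\label{Delta_eq}
    \Delta_D := \sum_{|n| < D} \frac{N(n)}{\sqrt{1 - n^2/D^2}} - \frac{3}{\pi}\ell_D^2.
\end{equation}
All that matters about this number in the proof of Theorem \ref{main_thm} is that it depends on $D$ alone.

\begin{lemma}[Geometric expansion of the variance]\label{geometric_lemma}
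    For every kernel $k$ of radius $R \leq \frac{1}{4}$,
    \begin{equation*}
        \V(k) = \left( 2\ell_D + O_\eps\left(D^{1+\eps} R^2\right) \right) \norm{g}^2 + \Delta_D m^2.
    \end{equation*}
\end{lemma}

\begin{proof}
We square \eqref{F_eq} and unfold, which is allowed since all terms are non-negative. This gives
\begin{equation*}
    \int_X F_k^2 \dd\mu = \sum_{(Q,Q') \in \Gamma \backslash \QD^2} \int_{(\Gamma_Q \cap \Gamma_{Q'}) \backslash \H} g(\ip{w}{e_Q}) \, g(\ip{w}{e_{Q'}}) \dd\mu(w).
\end{equation*}
As $g$ is even, each of the pairs $(Q, Q)$ and $(Q, -Q)$ contributes $\ell(\mathcal{C}_Q)\norm{g}^2$, by \eqref{fermi_facts_eq}. Summing over $Q \in \Gamma\backslash\QD$ gives $2\ell_D\norm{g}^2$.

By Lemma \ref{count_lemma}, every other orbit contributes $I(e_Q, e_{Q'})$, and Lemma \ref{pair_lemma} applies with $\beta = n/D$, where $n = \ip{Q}{Q'} \neq \pm D$. Its main terms combine with the last term of \eqref{V_eq} to give $\Delta_D m^2$.

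For the error terms we may assume $|n| \leq 3D$. The integer $j := |D - |n||$ is positive, each value of $j$ comes from at most four values of $n$, and $\kappa^2 = j(D + |n|)/D^2 \geq j/D$. With $Y := DR^2$, the total error is therefore
\begin{equation*}
    \ll_\eps D^\eps \norm{g}^2 \sum_{j=1}^\infty \min\left\{ \left(\frac{Y}{j}\right)^{\frac{1}{2}}, \left(\frac{Y}{j}\right)^{\frac{3}{2}} \right\}.
\end{equation*}
The summand is decreasing in $j$, so the sum is at most the corresponding integral over $(0,\infty)$, which equals $4Y$.
\end{proof}

\subsection{Spectral bound for a smooth kernel}

Let $\mathcal{B}$ be an orthonormal basis of Hecke--Maa{\ss} cusp forms on $X$. The eigenvalue of $f \in \mathcal{B}$ is $\frac{1}{4} + t_f^2$ with $t_f > 1$, and by Weyl's law $O(T^2)$ of these forms have $t_f \leq T$ \cite[Chapter 11]{Iwaniec}. Write $E_t := E(\cdot, \frac{1}{2} + it)$ for the Eisenstein series, and set
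\begin{equation*}
    W(\phi) := \sum_{\mathcal{C} \in \Lambda_D} \int_{\mathcal{C}} \phi \dd s.
\end{equation*}

We quote two results. The first consists of the period formulas of Waldspurger and Hecke. In this explicit form they follow from the work of Duke, Imamo\={g}lu, and T\'oth \cite{DIT}, as recorded in \cite[Section 2]{HR}.

\begin{lemma}[Period formulas]\label{period_lemma}
    Let $H(t) := |\Gamma(\frac{1}{4} + \frac{it}{2})|^4 / |\Gamma(\frac{1}{2} + it)|^2$. For $f \in \mathcal{B}$ and $t \in \R$,
    \begin{align*}
        |W(f)|^2 &= \frac{\sqrt{D}}{2} H(t_f) \frac{L\left(\frac{1}{2}, f\right) L\left(\frac{1}{2}, f \otimes \chi_D\right)}{L(1, \sym^2 f)}, \\
        |W(E_t)|^2 &= \sqrt{D} H(t) \left| \frac{\zeta\left(\frac{1}{2} + it\right) L\left(\frac{1}{2} + it, \chi_D\right)}{\zeta(1 + 2it)} \right|^2.
    \end{align*}
\end{lemma}

The second is the cubic moment bound, in which the central values are non-negative \cite{Guo}. For $q = D$ it is Young's theorem \cite[Theorem 1.1]{Young} summed over unit intervals, the case of bounded $T$ being due to Conrey and Iwaniec \cite{CI}. For $q = 1$, where $\chi_1$ is trivial, it follows from the theorem of Ivi\'c \cite{Ivic} and Weyl's bound for $\zeta$.

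\begin{lemma}[Cubic moment bound]\label{cubic_lemma}
    For $q \in \{1, D\}$ and $T \geq 1$,
    \begin{equation*}
        \sum_{\substack{f \in \mathcal{B} \\ t_f \leq T}} L\left(\tfrac{1}{2}, f \otimes \chi_q\right)^3 + \int_{-T}^T \left| L\left(\tfrac{1}{2} + it, \chi_q\right) \right|^6 dt \ll_\eps q^{1+\eps} T^{2+\eps}.
    \end{equation*}
\end{lemma}

Fix once and for all a smooth function $\psi : [0,\infty) \to [0,1]$ that equals $1$ on $[0, \frac{1}{2}]$ and vanishes on $[1,\infty)$.

\begin{lemma}[Upper bound for a smoothed ball]\label{spectral_lemma}
    If $0 < R \leq \frac{1}{4}$ and $k(\rho) = \psi(\rho/R)$, then
    \begin{equation*}
        \V(k) \ll_\eps D^{\frac{5}{6} + \eps} R^{3 - \eps}.
    \end{equation*}
\end{lemma}

\begin{proof}
Convolution with $k$ multiplies any Laplace eigenfunction of eigenvalue $\frac{1}{4} + t^2$ by
\begin{equation*}
    h(t) := \int_\H k(\rho(i,z)) \, \Im(z)^{\frac{1}{2} + it} \dd\mu(z)
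\end{equation*}
\cite[Theorem 1.14]{Iwaniec}. If $\phi$ is such an eigenfunction on $X$, then unfolding the first expression in \eqref{F_eq} gives $\int_X F_k \phi \dd\mu = h(t) W(\phi)$. By Parseval's identity \cite[Chapter 7]{Iwaniec},
\begin{equation}\label{parseval_eq}
    \V(k) = \sum_{f \in \mathcal{B}} |h(t_f) W(f)|^2 + \frac{1}{4\pi} \int_{-\infty}^\infty |h(t) W(E_t)|^2 \dd t.
\end{equation}

The function $z \mapsto k(\rho(i,z))$ is smooth and supported on a ball of area $O(R^2)$, where $\Im(z) \asymp 1$. Its Laplacian is $k''(\rho) + k'(\rho)\coth\rho \ll R^{-2}$. For real $t$, the trivial bound gives $h(t) \ll R^2$, and Green's identity gives $(\frac{1}{4} + t^2) h(t) \ll 1$. Thus
\begin{equation}\label{h_eq}
    h(t) \ll R^2 (1 + R|t|)^{-2}.
\end{equation}

Next, we have $H(t) \ll (1 + |t|)^{-1}$ by Stirling's formula, $L(1, \sym^2 f) \gg_\eps t_f^{-\eps}$ by \cite{HL}, and the classical bound $1/\zeta(1 + 2it) \ll \log(2 + |t|)$. H\"older's inequality with exponents $(3,3,3)$, Weyl's law, and Lemma \ref{cubic_lemma} give, for $T \geq 1$,
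\begin{equation*}
    \sum_{t_f \leq T} L\left(\tfrac{1}{2}, f\right) L\left(\tfrac{1}{2}, f \otimes \chi_D\right) \ll_\eps \left(T^2\right)^{\frac{1}{3}} \left(T^{2+\eps}\right)^{\frac{1}{3}} \left(D^{1+\eps} T^{2+\eps}\right)^{\frac{1}{3}} \leq D^{\frac{1}{3} + \eps} T^{2+\eps}.
\end{equation*}
In the same way, this bound holds for $\int_{-T}^T |\zeta(\frac{1}{2} + it) L(\frac{1}{2} + it, \chi_D)|^2 \dd t$. We insert Lemma \ref{period_lemma} and \eqref{h_eq} into \eqref{parseval_eq} and split the spectrum dyadically, obtaining
\begin{equation*}
    \V(k) \ll_\eps \sum_{T = 1, 2, 4, \dots} \frac{R^4}{(1 + RT)^4} \cdot \frac{\sqrt{D}}{T} \cdot D^{\frac{1}{3} + \eps} T^{2+\eps} \ll D^{\frac{5}{6} + \eps} R^{3 - \eps}
\end{equation*}
for $0 < \eps < 1$, as claimed.
\end{proof}

\subsection{Comparing two radii: the proof of Theorem \ref{main_thm}}

\begin{proof}[Proof of Theorem \ref{main_thm}]
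Let $R_0 := \frac{1}{4} D^{-\frac{1}{12}}$, and consider first the kernel $k_0(\rho) := \psi(\rho/R_0)$. By \eqref{radon_eq}, its mass satisfies $m_0 \gg R_0^2$. Its Radon transform satisfies $g_0 \leq 2R_0$, so $\norm{g_0}^2 \ll R_0^3$. Recall also that $L(1,\chi_D) \ll \log{D}$. Lemmas \ref{geometric_lemma} and \ref{spectral_lemma} then give
\begin{equation*}
    |\Delta_D| R_0^4 \ll_\eps \V(k_0) + \left(\ell_D + D^{1+\eps} R_0^2\right) R_0^3 \ll_\eps D^{\frac{5}{6} + \eps} R_0^3,
\end{equation*}
that is,
\begin{equation}\label{Delta_bound_eq}
    \Delta_D \ll_\eps D^{\frac{11}{12} + \eps}.
\end{equation}

Now apply Lemma \ref{geometric_lemma} to $k = \mathbf{1}_{[r,R]}$. By \eqref{Delta_bound_eq} and \eqref{mass_eq} we have $\Delta_D m^2 \ll_\eps D^{\frac{11}{12} + \eps} R \norm{g}^2$, and $DR^2 \leq D^{\frac{11}{12}} R$ since $R \leq R_0$. Therefore
\begin{equation*}
    \Var(r, R; \Lambda_D) = \frac{3}{\pi} \V(k) = \frac{3}{\pi} \left( 4\sqrt{D} L(1, \chi_D) + O_\eps\left(D^{\frac{11}{12} + \eps} R\right) \right) \norm{g}^2.
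\end{equation*}
The theorem follows from Lemma \ref{chord_lemma}, whose factor $1 + O(R^2)$ is absorbed by the error term.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main_cor}]
For large $D$, Theorem \ref{main_thm} applies to every $R \leq D^{-\frac{5}{12} - \delta}$. With $\eps = \delta/2$, its error term is $O_\delta(D^{-\delta/2})$. This is $o(L(1,\chi_D))$, since $L(1, \chi_D) \gg_\delta D^{-\delta/4}$ by Siegel's theorem.
\end{proof}

\begin{remark}
    The bound \eqref{Delta_bound_eq} has a geometric meaning. Summing over the $\Gamma$-orbits of pairs $(Q, Q') \in \QD^2$ whose geodesics cross, and writing $\theta$ for the angle, it states that
    \begin{equation*}
        \sum \frac{1}{\sin\theta} = \frac{12}{\pi} D L(1, \chi_D)^2 + O_\eps\left(D^{\frac{11}{12} + \eps}\right).
    \end{equation*}
    This may be compared with the equidistribution of intersection angles proved in \cite{JS}.
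\end{remark}

\section{Limitations and the role of subconvexity}\label{subconvexity_section}

Spectral theory was used only to prove \eqref{Delta_bound_eq}. Applying Lemma \ref{count_lemma} directly to \eqref{Delta_eq} gives $\Delta_D \ll_\eps D^{1+\eps}$, so for $R \leq D^{-\frac{1}{2} - \delta}$ the asymptotic formula needs nothing deeper than Siegel's theorem.

A smaller exponent cannot be reached without subconvexity. As observed in \cite[Section 6]{dF}, an upper bound of the correct order for balls of radius $R = o(1)$ implies $L(\frac{1}{2}, f) L(\frac{1}{2}, f \otimes \chi_D) \ll_{f, \eps} D^\eps R^{-1}$ for each fixed $f \in \mathcal{B}$. For $R = D^{-\frac{5}{12} - \delta}$ with $\delta$ small, this beats the convexity bound $D^{\frac{1}{2} + \eps}$. On the other hand, the cubic moment alone is far from giving the theorem, since the bound of Lemma \ref{spectral_lemma} exceeds the diagonal term by a factor of about $D^{\frac{1}{3}}$. It is Lemma \ref{geometric_lemma} that turns this weak bound at one radius into an asymptotic formula at smaller radii.

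Any improvement of Lemma \ref{spectral_lemma} carries over at once. Suppose that it holds with $\frac{1}{2} + \eta$ in place of $\frac{5}{6}$, for some $0 \leq \eta \leq \frac{1}{3}$. The choice $R_0 = \frac{1}{4} D^{\frac{\eta}{2} - \frac{1}{4}}$ then gives $\Delta_D \ll_\eps D^{\frac{3}{4} + \frac{\eta}{2} + \eps}$, and Corollary \ref{main_cor} follows for $R \leq D^{-\frac{1}{4} - \frac{\eta}{2} - \delta}$. The generalized Lindel\"of hypothesis allows $\eta = 0$, and hence all $R \leq D^{-\frac{1}{4} - \delta}$. This is the limit of the method, because beyond $D^{-\frac{1}{4}}$ the error term in Lemma \ref{geometric_lemma} exceeds the diagonal term. The full range $R \leq D^{-\delta}$ of \cite[Conjecture 1]{dF} would require finer information about $N(n)$ for $n$ near $\pm D$.

\end{document}
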